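\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Av}[1]{\Big\langle #1\Big\rangle}

\title{A Short Proof of Exponential Stability for Weak Solutions
to the Barotropic Compressible Navier--Stokes Equations
with Large Potential Forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

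\begin{document}
\maketitle

\begin{abstract}
Kang, Peng and Xiong showed that finite energy weak solutions of the
barotropic compressible Navier--Stokes equations in a three-dimensional
bounded domain, driven by a large potential force, converge exponentially
to equilibrium when the equilibrium density is positive. A short proof
of this theorem is given. By averaging the momentum equation in time and
testing it with a bounded function of the density, it is shown that the
relative energy, whatever its size, loses a fixed fraction of its value on
every unit time interval. No prior convergence to equilibrium, extra
integrability of the density or modified energy functional is needed.
\end{abstract}

\section{Introduction and main results}

A viscous barotropic gas in a bounded domain (a connected open set)
$\om\subset\R^3$, acted on by a potential force, obeys
\begin{equation}\label{ns}
\begin{cases}
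\rho_t+\div(\rho u)=0,\\
(\rho u)_t+\div(\rho u\otimes u)+\na\rho^\ga=\div\mathbb S+\rho\na F,
\end{cases}
\end{equation}
where $\rho\ge0$ is the density, $u$ is the velocity and
$\mathbb S=\mu\na u+(\lambda+\mu)(\div u)\mathbb I$. We always suppose that
\begin{equation}\label{par}
\ga>\tfrac32,\qquad \mu>0,\qquad 2\mu+3\lambda\ge0,\qquad
F=F(x)\in W^{1,\infty}(\om).
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{ibc}
u|_{\partial\om}=0,\qquad (\rho,\rho u)|_{t=0}=(\rho_0,m_0),
\end{equation}
with $0\le\rho_0\in L^\ga(\om)$, $m_0=0$ on $\{\rho_0=0\}$ and
$|m_0|^2/\rho_0\in L^1(\om)$.

Global weak solutions with large data were constructed by Lions \cite{L}
for $\ga\ge\frac95$ and by Feireisl--Novotn\'y--Petzeltov\'a \cite{FNP} for
$\ga>\frac32$. Their convergence to equilibrium, without a rate, is due to
Feireisl--Petzeltov\'a \cite{FP} and Novotn\'y--Stra\v skraba \cite{NS}.
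For $F=0$, an exponential rate was obtained by Fang--Zi--Zhang \cite{FZZ}
when the density is bounded and by Peng--Shi--Wu \cite{PSW} in general;
Abbatiello--Feireisl \cite{AF} have extended this to unforced non-Newtonian
fluids.

Large potentials were treated by Kang--Peng--Xiong \cite{KPX}. Their
Lyapunov functional is shown to decay only near the equilibrium, so they
use \cite{FP} to reach that regime, at a time $T_0$ depending on the
solution. Song--Xiong \cite{SX} then made $T_0$ depend on the data alone,
by combining the estimates of \cite{KPX} with a compactness argument based
on Young measures. Both proofs therefore consist of a qualitative
convergence theorem followed by a perturbative argument. The aim of this
paper is to replace the two stages by one short estimate.

As in \cite{KPX}, we assume that
\begin{equation}\label{mas}
\int_\om\Big(\frac{\ga-1}{\ga}\big(F-\inf_\om F\big)\Big)^{\frac1{\ga-1}}dx
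<\int_\om\rho_0\,dx .
\end{equation}
By continuity and monotonicity in $k$, there is then exactly one
$k<\inf_\om F$ for which
$\rho_s:=\big(\frac{\ga-1}{\ga}(F-k)\big)^{1/(\ga-1)}$ has the same mass as
$\rho_0$. This is the equilibrium density. It satisfies
\begin{equation}\label{rs}
\rho_s\in W^{1,\infty}(\om),\qquad \inf_\om\rho_s>0,\qquad
\na\rho_s^\ga=\rho_s\na F .
\end{equation}

We work with the usual class of solutions.

\begin{definition}[\cite{FNP,L}]\label{def}
A finite energy weak solution of \eqref{ns} is a pair
$0\le\rho\in L^\infty(0,\infty;L^\ga(\om))$,
$u\in L^2(0,\infty;H^1_0(\om))$ with the following properties.

$\bullet$ System \eqref{ns} holds in $\mathcal D'((0,\infty)\times\om)$, and
the zero extensions of $\rho,u$ solve $\eqref{ns}_1$ in
$\mathcal D'((0,\infty)\times\R^3)$.

$\bullet$ The energy
$E(t)=\int_\om\big(\frac12\rho|u|^2+\frac{\rho^\ga}{\ga-1}-\rho F\big)dx$
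belongs to $L^1_{\rm loc}(0,\infty)$, and
\begin{equation}\label{en}
\frac{dE}{dt}+\int_\om\mathbb S:\na u\,dx\le0\quad\text{in }\mathcal D'(0,\infty).
\end{equation}

$\bullet$ Whenever $\beta\in C^1(\R)$ and $\beta'$ has compact support,
\begin{equation}\label{ren}
\beta(\rho)_t+\div(\beta(\rho)u)=(\beta(\rho)-\rho\beta'(\rho))\div u
\quad\text{in }\mathcal D'((0,\infty)\times\om).
\end{equation}
\end{definition}

When $\om$ is of class $C^{2+\nu}$, $\nu>0$, the construction of
\cite{L,FNP} (see also \cite[Chapter 7]{NSb}) provides such a solution of
\eqref{ns}--\eqref{ibc} which satisfies, for almost every $t>0$,
\begin{equation}\label{init}
\int_\om\rho(t)\,dx=\int_\om\rho_0\,dx,\qquad
E(t)\le\int_\om\Big(\frac{|m_0|^2}{2\rho_0}+\frac{\rho_0^\ga}{\ga-1}-\rho_0F\Big)dx .
\end{equation}
The distance to equilibrium is measured by
\begin{equation}\label{G}
G(\rho,\rho_s):=\rho\int_{\rho_s}^\rho\frac{h^\ga-\rho_s^\ga}{h^2}\,dh
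=\frac{\rho^\ga-\rho_s^\ga-\ga\rho_s^{\ga-1}(\rho-\rho_s)}{\ga-1}
\end{equation}
and by the relative energies
\[
\E(t):=\int_\om\Big(\frac12\rho|u|^2+G(\rho,\rho_s)\Big)dx,\qquad
E_0:=\int_\om\Big(\frac{|m_0|^2}{2\rho_0}+G(\rho_0,\rho_s)\Big)dx .
\]
We prove the theorem of Kang--Peng--Xiong in the following form.

\begin{theorem}\label{t1}
Let $\om\subset\R^3$ be a bounded Lipschitz domain and let \eqref{par} and
\eqref{mas} hold. There is a constant $C_1>0$, depending only on
$\om,\ga,\mu,\lambda,F,E_0$ and $\int_\om\rho_0\,dx$, such that every finite
energy weak solution with \eqref{init} satisfies
\begin{equation}\label{dec}
\E(t)\le 2E_0e^{-C_1t}\quad\text{for almost every }t>0 .
\end{equation}
\end{theorem}

\begin{remark}
The main theorem of \cite{KPX} asserts that $\E(t)\le8E_0e^{-C_1(t-T_0)}$
for almost every $t>T_0$. By \eqref{dec}, this holds for every $T_0\ge0$.
That the constants can be chosen independently of the solution was first
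shown in \cite{SX}; the contribution of the present paper is the proof.
The rate $C_1$ is not explicit, because Lemma \ref{sign} is proved by
contradiction.
\end{remark}

Let us explain the idea. Put $\sigma=\rho-\rho_s$ and
$q=\rho^\ga-\rho_s^\ga$. In a fluid at rest, $\na q=\sigma\na F$. Since
$\inf\rho_s>0$, this gives $|\na q|\le C|q|$, and so $q$ cannot change
sign, however large $\na F$ may be. But $\sigma$ has the sign of $q$ and
has integral zero, so it vanishes. We run the same argument for a moving
fluid, with $q$ replaced by its average over a unit time interval. The
inertial and viscous terms are then controlled by the dissipation. The one
new danger is that positive and negative values of $q$ cancel in the
average. This cancellation is bounded by the covariance in time of $q$ and
a truncation of $q$, and the covariance is in turn controlled by the
dissipation, because a slow flow changes the density slowly; see
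\eqref{cov} and \eqref{R}.

Several ingredients are borrowed. Testing with an inverse divergence of a
function of the density, and truncating that function, are standard since
\cite{L,FNP}; test functions of this type were applied to decay in
\cite{FZZ,PSW,KPX}. Our covariance estimate is a quantitative analogue of
the monotonicity argument used for weak limits in \cite{L,FP,SX}, with a
time average in place of the limit. Deducing decay from an estimate on a
fixed time interval is classical in control theory \cite{H}, and is also
used for kinetic equations \cite{AAMN}.

Section 2 contains two facts about functions on $\om$. Theorem \ref{t1} is
proved in Section 3, and Section 4 comments on its hypotheses. We write
$\|\cdot\|_p$ for the norm of $L^p(\om)$, $p'=p/(p-1)$ and
$z_\pm=\max\{\pm z,0\}$. The letter $C$ stands for constants depending only
on the quantities listed in Theorem \ref{t1}; any further dependence is
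displayed, as in $C(\eta)$.

\section{Preliminaries}

Apart from textbook facts on Sobolev spaces, the only result used in the
proof is the existence of the Bogovskii operator \cite{B}. The following
version is in \cite{GHH} and \cite[Theorem 11.17]{FN}.

\begin{lemma}\label{bog}
On a bounded Lipschitz domain $\om$ there is a linear map $\B_0$ from
$\{g\in C_c^\infty(\om):\int_\om g\,dx=0\}$ to $C_c^\infty(\om;\R^3)$ such
that $\div\B_0g=g$ and, for $1<p<\infty$,
\[
\|\B_0g\|_{W^{1,p}(\om)}\le C(p)\|g\|_p,\qquad
\|\B_0g\|_p\le C(p)\|g\|_{(W^{1,p'}(\om))'} .
\]
\end{lemma}

Fix $\omega\in C_c^\infty(\om)$ with integral one. Set
$\B g:=\B_0(g-\omega\int_\om g\,dx)$ and extend $\B$ by density to
$L^p(\om)$, $1<p<\infty$. Then
\begin{equation}\label{B1}
\div\B g=g-\omega\int_\om g\,dx,\qquad
\|\B g\|_{W_0^{1,p}(\om)}\le C(p)\|g\|_p .
\end{equation}
Let $Y:=(W^{1,6/5}(\om))'$. Since $W^{1,6/5}(\om)$ embeds in $L^2(\om)$ and
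contains the constants, we also have
\begin{equation}\label{B2}
\Big|\int_\om g\,dx\Big|+\|\B g\|_6\le C\|g\|_Y\qquad\text{for }g\in L^2(\om).
\end{equation}

Using $\ga>\frac32$, fix $r\in(3,\infty)$ with
$\frac1\ga+\frac13+\frac1r\le1$, and let $X:=(W^{1,r}_0(\om;\R^3))'$. The
next lemma says that an approximate solution of $|\na Q|\le A|Q|$ is
approximately of one sign. It is proved by the usual
compactness--uniqueness method, with a logarithmic device familiar from the
strong maximum principle (cf.\ \cite{BP}).

\begin{lemma}\label{sign}
Let $A,\eta>0$. If $Q,R\in L^1(\om)$ and $f\in L^1(\om;\R^3)$ satisfy
$|f|\le A(|Q|+R)$ and $\na Q-f\in X$, then
\begin{equation}\label{sg}
\min\{\|Q_+\|_1,\|Q_-\|_1\}\le\eta\|Q\|_1
+C(A,\eta)\big(\|R\|_1+\|\na Q-f\|_X\big).
\end{equation}
\end{lemma}

\begin{proof}
For $g\in C_c^\infty(\om)$, \eqref{B1} gives
$\int_\om(Q-\int_\om\omega Q)\,g\,dx=\int_\om Q\div\B g\,dx$. Taking the
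supremum over $|g|\le1$, we obtain an inequality of Ne\v cas type:
\begin{equation}\label{nec}
\Big\|Q-\int_\om\omega Q\,dx\Big\|_1\le C\|\na Q\|_X .
\end{equation}

If \eqref{sg} fails, then by homogeneity there are $Q_n,R_n,f_n$ as in the
statement with
\[
\|Q_n\|_1=1,\qquad \|(Q_n)_\pm\|_1\ge\eta,\qquad
\|R_n\|_1+\|\na Q_n-f_n\|_X\to0 .
\]
The $f_n$ are bounded in $L^1$, which embeds compactly in $X$ because
$r>3$. Along a subsequence, therefore, $\na Q_n$ converges in $X$ and
$\int_\om\omega Q_n\,dx$ converges in $\R$. By \eqref{nec} applied to
differences, $Q_n\to Q$ in $L^1(\om)$. The limit satisfies
$\|Q_\pm\|_1\ge\eta$ and
\[
\Big|\int_\om Q\div v\,dx\Big|=\lim_{n\to\infty}\Big|\int_\om f_n\cdot v\,dx\Big|
\le A\int_\om|Q||v|\,dx\qquad\text{for }v\in C_c^\infty(\om;\R^3).
\]
Hence $Q\in W^{1,1}(\om)$ and $|\na Q|\le A|Q|$. For $N>0$, the function
$\log(1+NQ_+)$ thus has gradient bounded by $A$, and it vanishes on
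$\{Q<0\}$, a set of positive measure. By Poincar\'e's inequality its
integral is bounded independently of $N$. Letting $N\to\infty$ gives
$Q_+=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Since $\frac\ga{\ga-1}\rho_s^{\ga-1}=F-k$ and mass is conserved, \eqref{G}
shows that $\E-E$ is constant. Also $\mathbb S:\na u\ge\mu|\na u|^2$. By
\eqref{en} and \eqref{init}, $\E$ therefore has a right-continuous
representative on $[0,\infty)$, used from now on, such that
\begin{equation}\label{mon}
\E(t)+\mu\int_s^t\|\na u\|_2^2\,dt'\le\E(s)\le E_0\qquad\text{for }0\le s\le t .
\end{equation}
The theorem reduces to the following estimate.

\begin{pro}\label{p1}
There is $C_0>0$, depending only on the quantities listed in Theorem
\ref{t1}, such that for all $\tau\ge0$,
\begin{equation}\label{obs}
\E(\tau+1)\le\frac12\E(\tau)+C_0\,\mu\int_\tau^{\tau+1}\|\na u\|_2^2\,dt .
\end{equation}
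\end{pro}

\noindent{\bf Proof of Theorem \ref{t1}.}
By \eqref{mon}, the last term of \eqref{obs} is at most
$C_0(\E(\tau)-\E(\tau+1))$. Thus $\E(\tau+1)\le\kappa\E(\tau)$ with
$\kappa:=(C_0+\frac12)/(C_0+1)\in(\frac12,1)$, and
$\E(t)\le\kappa^{\lfloor t\rfloor}E_0\le2\kappa^tE_0$. This is \eqref{dec}
with $C_1=-\log\kappa$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{p1}.}
Let $I=(\tau,\tau+1)$ and
\[
\ep:=\E(\tau)^{1/2},\qquad \de:=\Big(\int_I\|\na u\|_2^2\,dt\Big)^{1/2},
\]
so that $\de\le C\ep\le C$ by \eqref{mon}. Neither number is assumed to be
small. Let $\vp\in C_c^\infty(I)$ be the translate of a fixed nonnegative
function with integral one, and denote time averages by
$\av f:=\int_I\vp f\,dt$.

Put $K:=1+\sup_\om\rho_s$. Fix a nondecreasing $\beta\in C^1(\R)$ which
equals $(z_+)^\ga$ for $z\le K$ and is constant for $z\ge K+1$, and set
\[
\sigma:=\rho-\rho_s,\qquad q:=\rho^\ga-\rho_s^\ga,\qquad
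b:=\beta(\rho)-\beta(\rho_s),\qquad G:=G(\rho,\rho_s).
\]
The functions $\sigma,q,b$ have the same sign, and $b_-=q_-$. Recall that
$\rho_s$ takes values in a compact subset of $(0,K)$. Where $\rho\le K$, we
have $b=q$, and $q/\sigma$ and $G/\sigma^2$ lie between positive constants,
since they extend to positive continuous functions of $(\rho,\rho_s)$ on a
compact set. Where $\rho>K$, we have $1\le\sigma\le\rho$, and $b$,
$q/\rho^\ga$ and $G/\rho^\ga$ lie between positive constants. Consequently
\begin{equation}\label{pt}
|b|\le C|\sigma|,\qquad \sigma_\pm\le Cq_\pm,\qquad G\le Cqb,
\end{equation}
and also $b^2\le CG$, $|q|\le C(G^{1/2}+G)$ and
$|\sigma|\le C(G^{1/2}+G^{2/3})$. As $\int_\om G\,dx\le\ep^2\le C$, it
follows that almost everywhere in $I$,
\begin{equation}\label{size}
\|b\|_2+\|q\|_1+\|\sigma\|_{3/2}\le C\ep,\qquad
\|b\|_\infty+\|\rho\|_\ga\le C .
\end{equation}
H\"older's inequality and $\|u\|_6\le C\|\na u\|_2$ then give
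\begin{equation}\label{kin}
\|\rho u\|_{6/5}\le C\|\na u\|_2,\qquad
\big\|\rho|u|^2\big\|_{r'}\le C\|\na u\|_2^2 .
\end{equation}

\medskip
\noindent{\it Step 1. The continuity equation.}
Let $s<t$ be Lebesgue points of $b:I\to L^2(\om)$. By \eqref{ren},
\[
\int_\om(b(t)-b(s))\zeta\,dx=\int_s^t\!\!\int_\om
\Big(\beta(\rho)u\cdot\na\zeta+(\beta(\rho)-\rho\beta'(\rho))\,\zeta\div u\Big)dx\,dt'
\]
for every Lipschitz $\zeta$ with compact support in $\om$. As in
\cite{FNP}, this extends to $\zeta\in C^\infty(\overline\om)$. Indeed,
multiply $\zeta$ by $\chi_n=\min\{1,(nd-1)_+\}$, where
$d=\operatorname{dist}(\cdot,\partial\om)$, and note that
$|u||\na\chi_n|\le2|u|d^{-1}\mathbf 1_{\{d\le2/n\}}\to0$ in
$L^1(I\times\om)$ by Hardy's inequality. Since $\beta(\rho)$ and
$\rho\beta'(\rho)$ are bounded, the inner integral is at most
$C(\|u\|_6\|\na\zeta\|_{6/5}+\|\na u\|_2\|\zeta\|_2)$ in absolute value.
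Therefore
\begin{equation}\label{slow}
\|b(t)-b(s)\|_Y\le C\int_s^t\|\na u\|_2\,dt'\le C\de .
\end{equation}

\medskip
\noindent{\it Step 2. The momentum equation.}
Subtract $\na\rho_s^\ga=\rho_s\na F$ from $\eqref{ns}_2$ and test with
$\vp w$, where for the moment $w(t,x)$ is smooth and compactly supported
in $x$:
\begin{equation}\label{weak}
\Av{\int_\om(q\div w+\sigma\na F\cdot w)\,dx}
=\int_I\!\int_\om\Big(\vp\,(\mathbb S-\rho u\otimes u):\na w-\rho u\cdot(\vp w)_t\Big)dx\,dt .
\end{equation}
By \eqref{kin}, the absolute value of the right-hand side is at most
\begin{equation}\label{rhs}
C\de\Big(\|\na w\|_{L^\infty(I;L^2)}+\de\|\na w\|_{L^\infty(I;L^r)}
+\|w_t\|_{L^2(I;L^6)}\Big).
\end{equation}
Taking $w$ independent of $t$, we find
\begin{equation}\label{hyd}
\big\|\na\av q-\av\sigma\na F\big\|_X\le C\de .
\end{equation}

Next take $w=\B g$, where $g$ is either $b$ or $b-\av b$. By \eqref{B1} and
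\eqref{size}, $\|\na w\|_2\le C\ep$ and $\|\na w\|_r\le C$. By \eqref{B2}
and \eqref{slow}, $w\in H^1(I;L^6)$ with $\|w_t\|_6\le C\|\na u\|_2$. So
\eqref{rhs} is at most $C\ep\de$. Inserting
$\div w=g-\omega\int_\om g\,dx$ in \eqref{weak} and using \eqref{size}, we get
\begin{equation}\label{key}
\Av{\int_\om qg\,dx}\le C\ep\de+C\ep\Av{\Big|\int_\om g\,dx\Big|+\|\B g\|_3}.
\end{equation}

This choice of $w$ is legitimate, although $q$ is merely integrable,
because $g$ is bounded. To see this, let $h\in L^\infty(\om)$ and choose
$h_n\in C_c^\infty(\om)$ converging to $h$ boundedly almost everywhere.
Then $\B h_n\to\B h$ in $W_0^{1,r}$ and $\div\B h_n\to\div\B h$ boundedly
almost everywhere, so $\psi(t)\B h$ is an admissible test function for all
$\psi\in C_c^\infty(I)$. Take $h=g(s)$ and $\psi(t)=\vp(t)j_n(t-s)$, with
$j_n$ a standard mollifier in time, and integrate in $s$. This gives
\eqref{weak} for $j_n*w=\B(j_n*g)$. On the support of $\vp$ we have
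$j_n*g\to g$ boundedly almost everywhere and $j_n*w_t\to w_t$ in
$L^2_tL^6_x$, so \eqref{weak} for $w$ follows by dominated convergence.

\medskip
\noindent{\it Step 3. Little cancellation occurs in the time average.}
Set
\[
Q:=\av q,\qquad R:=\min\{\av{q_+},\av{q_-}\},\qquad\text{so that}\quad
\av{q_\pm}=Q_\pm+R .
\]
At a fixed $x$, both $q$ and $b$ are nondecreasing functions of $\rho$.
Hence
\[
(q(t)-q(s))(b(t)-b(s))\ge q_+(t)q_-(s)+q_-(t)q_+(s).
\]
Indeed, the left-hand side is always nonnegative, and if $q(t)>0>q(s)$ its
two factors are at least $q_+(t)$ and $b_-(s)=q_-(s)$; the case
$q(s)>0>q(t)$ is symmetric. Multiplying by $\frac12\vp(t)\vp(s)$ and
integrating in $t$ and $s$, we obtain
\begin{equation}\label{cov}
\big\langle q\,(b-\av b)\big\rangle\ge\av{q_+}\av{q_-}\ge R^2
\qquad\text{almost everywhere in }\om .
\end{equation}
Now use \eqref{key} with $g=b-\av b$. By \eqref{slow}, $\|g\|_Y\le C\de$,
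so \eqref{B2} bounds the right-hand side of \eqref{key} by $C\ep\de$. Thus
\begin{equation}\label{R}
\|R\|_2^2\le C\ep\de .
\end{equation}

\medskip
\noindent{\it Step 4. Conservation of mass.}
By \eqref{pt}, $\av{\sigma_\pm}\le C(Q_\pm+R)$. This has two consequences.
First, $f:=\av\sigma\na F$ satisfies $|f|\le C(|Q|+R)$, so Lemma \ref{sign}
applies. Second, $\int_\om\sigma\,dx=0$ means that
$\|\sigma\|_1=2\|\sigma_+\|_1=2\|\sigma_-\|_1$, and therefore
\[
\av{\|b\|_1}\le C\av{\|\sigma\|_1}\le C\min\{\|Q_+\|_1,\|Q_-\|_1\}+C\|R\|_1 .
\]
We estimate the minimum by \eqref{sg}, using $\|Q\|_1\le C\ep$,
\eqref{hyd}, \eqref{R} and $\de\le C\ep$. For every $\eta>0$ this gives
\begin{equation}\label{L1}
\av{\|b\|_1}\le C\eta\ep+C(\eta)(\ep\de)^{1/2}.
\end{equation}

\medskip
\noindent{\it Step 5. Conclusion.}
By \eqref{B1}, the embedding $W^{1,3/2}(\om)\subset L^3(\om)$ and
interpolation,
\[
\Big|\int_\om b\,dx\Big|+\|\B b\|_3\le C\|b\|_{3/2}
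\le C\|b\|_2^{2/3}\|b\|_1^{1/3}\le C\ep^{2/3}\|b\|_1^{1/3}.
\]
Insert this in \eqref{key} with $g=b$. Since $G\le Cqb$, and the averaged
kinetic energy is at most $C\de^2$ by \eqref{kin}, Jensen's inequality and
\eqref{L1} yield
\[
\E(\tau+1)\le\av\E\le C\de^2+C\ep\de+C\ep^{5/3}\av{\|b\|_1}^{1/3}
\le C\eta^{1/3}\ep^2+C(\eta)\ep^{11/6}\de^{1/6},
\]
where $\de\le C\ep$ was used once more. Fix $\eta$ so that the coefficient
$C\eta^{1/3}$ equals $\frac14$. By Young's inequality the last term is at
most $\frac14\ep^2+C\de^2$, and \eqref{obs} follows. \qed

\section{Further discussion on the assumptions}

Condition \eqref{mas} was used only to produce an equilibrium with
\eqref{rs}. The essential consequence of its positivity is the bound
$\sigma_\pm\le Cq_\pm$, which gives access to Lemma \ref{sign}. Uniqueness
of the equilibrium was not used, and it follows from the theorem. Indeed,
let $0\le\tilde\rho\in L^\ga(\om)$ have the mass of $\rho_s$ and solve
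$\na\tilde\rho^\ga=\tilde\rho\na F$. Then $(\tilde\rho,0)$ is a finite
energy weak solution with constant $\E$, and \eqref{dec} forces
$\tilde\rho=\rho_s$. Without \eqref{mas} there may be a continuum of
equilibria of the same mass \cite{E}, and then no single one attracts all
solutions.

The energy bound in \eqref{init}, which is also used in \cite{KPX,SX},
served only to ensure that $\E(0)\le E_0$. If it is omitted and $E_0>0$,
the estimate still holds after a time depending on the solution. Starting
the proof at $t=1$, with $\E(1)$ in place of $E_0$, shows that
$\E(t)\to0$. Starting it again at a time $T_0$ with $\E(T_0)\le E_0$ gives
$\E(t)\le2E_0e^{-C_1(t-T_0)}$ for $t>T_0$, with the constant $C_1$ of
Theorem \ref{t1}.

\begin{thebibliography}{99}

\bibitem{AF} {\sc A. Abbatiello, E. Feireisl}, {\em On the exponential decay
to an equilibrium for non-Newtonian compressible fluids} (2026),
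arXiv:2612.09255.

\bibitem{AAMN} {\sc D. Albritton, S. Armstrong, J.-C. Mourrat, M. Novack},
{\em Variational methods for the kinetic Fokker--Planck equation},
Anal. PDE {\bf 17} (2024), 1953--2010.

\bibitem{B} {\sc M.E. Bogovskii}, {\em Solutions of some problems of vector
analysis, associated with the operators div and grad}, Trudy Sem.
S.L. Soboleva {\bf 1} (1980), 5--40 (Russian).

\bibitem{BP} {\sc H. Brezis, A.C. Ponce}, {\em Remarks on the strong maximum
principle}, Differential Integral Equations {\bf 16} (2003), 1--12.

\bibitem{E} {\sc R. Erban}, {\em On the static-limit solutions to the
Navier--Stokes equations of compressible flow}, J. Math. Fluid Mech.
{\bf 3} (2001), 393--408.

\bibitem{FZZ} {\sc D.Y. Fang, R.Z. Zi, T. Zhang}, {\em Decay estimates for
isentropic compressible Navier--Stokes equations in bounded domain},
J. Math. Anal. Appl. {\bf 386} (2012), 939--947.

\bibitem{FN} {\sc E. Feireisl, A. Novotn\'y}, {\em Singular Limits in
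Thermodynamics of Viscous Fluids}, 2nd ed., Birkh\"auser, Cham, 2017.

\bibitem{FNP} {\sc E. Feireisl, A. Novotn\'y, H. Petzeltov\'a}, {\em On the
existence of globally defined weak solutions to the Navier--Stokes
equations}, J. Math. Fluid Mech. {\bf 3} (2001), 358--392.

\bibitem{FP} {\sc E. Feireisl, H. Petzeltov\'a}, {\em Large-time behaviour of
solutions to the Navier--Stokes equations of compressible flow},
Arch. Ration. Mech. Anal. {\bf 150} (1999), 77--96.

\bibitem{GHH} {\sc M. Gei\ss ert, H. Heck, M. Hieber}, {\em On the equation
$\div u=g$ and Bogovskii's operator in Sobolev spaces of negative order},
Oper. Theory Adv. Appl. {\bf 168}, Birkh\"auser, Basel, 2006, 113--121.

\bibitem{H} {\sc A. Haraux}, {\em Une remarque sur la stabilisation de
certains syst\`emes du deuxi\`eme ordre en temps}, Portugal. Math.
{\bf 46} (1989), 245--258.

\bibitem{KPX} {\sc L.P. Kang, Y.F. Peng, C.F. Xiong}, {\em Nonlinearly
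exponential stability for Lions--Feireisl's weak solutions to the barotropic
compressible Navier--Stokes equations with large potential external forces}
(2025), arXiv:2506.23807.

\bibitem{L} {\sc P.L. Lions}, {\em Mathematical Topics in Fluid Mechanics.
Vol. 2: Compressible Models}, Oxford University Press, New York, 1998.

\bibitem{NS} {\sc A. Novotn\'y, I. Stra\v skraba}, {\em Stabilization of weak
solutions to compressible Navier--Stokes equations}, J. Math. Kyoto Univ.
{\bf 40} (2000), 217--245.

\bibitem{NSb} {\sc A. Novotn\'y, I. Stra\v skraba}, {\em Introduction to the
Mathematical Theory of Compressible Flow}, Oxford University Press, Oxford,
2004.

\bibitem{PSW} {\sc Y.F. Peng, X.D. Shi, Y.S. Wu}, {\em Exponential decay for
Lions--Feireisl's weak solutions to the barotropic compressible
Navier--Stokes equations in 3D bounded domains}, Indiana Univ. Math. J.
{\bf 70} (2021), 1813--1831.

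\bibitem{SX} {\sc X. Song, C.F. Xiong}, {\em Uniform exponential stability for
finite energy weak solutions to the barotropic compressible Navier--Stokes
equations with large potential external forces} (2026), arXiv:2610.35320.

\end{thebibliography}
\end{document}
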